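\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\Z}{{\mathbb Z}}
\def\wbull{\hfill\vrule height .9ex width .8ex depth -.1ex\medskip}

\begin{document}

\title{The $Q$-polynomial distance-regular graphs of type 2,\\
and those of type 1 with large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a $Q$-polynomial distance-regular graph with diameter $D\geq 3$.
The graphs of type 2 were determined by Terwilliger for $D\geq 14$ (up to their intersection arrays),
and by Gavrilyuk and Koolen for $D\geq 3$ under a restriction on the parameters.
We remove both restrictions: every graph of type 2 is a folded Johnson graph,
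a folded halved cube, or the halved $(2D+1)$-cube.

We then apply the same method to type 1. We show that a graph of type 1 with valency at least 3
and sufficiently large diameter has classical parameters.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a $Q$-polynomial distance-regular graph with diameter $D\geq 3$
(the terminology is explained in Section \ref{SectDef}).
By the theorem of Leonard, in the form given by Bannai and Ito \cite{BI}, the parameters of $\Gamma$ belong to
one of the types 1, 1A, 2, 2A, 2B, 2C, 3. The classification has remained open for two of them.
Van Dam, Koolen and Tanaka \cite[Section 18.3]{DKT} ask for the graphs of type 2 with $D\leq 13$,
and for the graphs of type 1.

Terwilliger \cite{Terw86} found the intersection arrays of type 2 with $D\geq 14$.
Gavrilyuk and Koolen \cite{GK} used the Terwilliger polynomial to treat every $D\geq 3$, under two
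equations on the parameters which hold in all known examples.
In Sections \ref{SectPar} and \ref{SectType2} we prove that these equations always hold.
This gives the complete list of graphs of type 2 (Theorem \ref{Main2}) and answers the first question.
The proof uses neither a computer nor the result for $D\geq 14$.

In Section \ref{SectType1} we turn to the second question. We show that there is an absolute constant $D_0$ such
that every graph of type 1 with $D\geq D_0$, other than a polygon, has classical parameters (Theorem \ref{Main1}).
This reduces the classification of all $Q$-polynomial distance-regular graphs with large diameter to the case of
classical parameters (Corollary \ref{MainCoro}). We do not compute $D_0$, and we do not classify the graphs
with classical parameters.

Both proofs start from a formula of Kurihara and Nozaki \cite{KN}, which expresses the eigenvalues of the distance matrices
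on the last eigenspace through the dual eigenvalues alone. Besides $D$, these numbers involve only one parameter in type 2 and two
in type 1, so their integrality is very restrictive. The remaining parameters are controlled by comparing
the valency with the multiplicity of the first eigenvalue. Section \ref{SectLast} contains the two formulas needed for this.

\section{Definitions and preliminaries}\label{SectDef}

Our notation follows \cite{BCN} and \cite{GK}. Throughout, $\Gamma$ is a distance-regular graph with vertex set $V$,
diameter $D\geq 3$, valency $k$, intersection numbers $a_i,b_i,c_i,p^l_{ij}$ and distance matrices $A_i$.
We assume that $\Gamma$ is $Q$-polynomial with respect to the ordering $E_0,\ldots,E_D$ of its primitive idempotents,
and $\theta_i$ is the eigenvalue belonging to $E_i$. The dual eigenvalues are defined by $E_1=|V|^{-1}\sum\theta_i^*A_i$.
They are distinct, $m:=\theta_0^*$ is the rank of $E_1$, and
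\begin{equation}\label{rec}
c_i\theta_{i-1}^*+a_i\theta_i^*+b_i\theta_{i+1}^*=\theta_1\theta_i^*\qquad(0\leq i\leq D).
\end{equation}
The cases $i=0,1$ allow us to define
\[
B:=\frac{b_1}{\theta_1+1}=\frac{\theta_0^*-\theta_1^*}{\theta_1^*-\theta_2^*}.
\]
Recall that $c_1\leq\ldots\leq c_D$. Also $3b_1>k$, since $k\geq 2(a_1+1)-(c_2-1)$ and $c_2\leq b_1$.

Let $\Delta=\Gamma(u)$ be a local graph, and let $M$ be its adjacency matrix plus $I$.
The $k-1$ eigenvalues $\nu$ of $M$ on the orthogonal complement of the all ones vector
will be called the {\it shifted eigenvalues}. They are algebraic integers, and
\begin{equation}\label{moments}
\sum\nu=b_1,\qquad \sum\nu^2=b_1(k-b_1).
\end{equation}

\begin{theo}\label{BCNfacts}{\rm (\cite[4.4.3, 4.4.6, 4.4.11]{BCN})}
Let $\theta'$ be the second largest and $\theta''$ the smallest eigenvalue of $\Gamma$.
\begin{itemize}
\item[(i)] Every shifted eigenvalue is at least $-b_1/(\theta'+1)$.
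\item[(ii)] A clique of $\Delta$ has at most $k/|\theta''|$ vertices.
\item[(iii)] If $\theta'=b_1-1$, $c_2\geq2$ and $D\geq 5$, then $\Gamma$ is a Hamming graph, a Doob graph, a Johnson graph or a halved cube.
\end{itemize}
\end{theo}

The next two lemmas are well known, cf. \cite[Theorem 4.4.4]{BCN} and the claw bound in \cite{KP}.

\begin{lemma}\label{mk}
If $-B$ is not a shifted eigenvalue, then $m\geq k$.
\end{lemma}
\proof Write $\hat v$ for the characteristic vector of a vertex $v$. The Gram matrix of the $k$ vectors $E_1\hat v-E_1\hat u$, $v\in\Delta$, is $|V|^{-1}$ times
$(\theta_1^*-\theta_2^*)(M+BI)+(\theta_0^*-2\theta_1^*+\theta_2^*)J$.
It is non-singular on the complement of the all ones vector by assumption. It does not annihilate the all ones vector, because
the $k$ vectors have sum $(\theta_1-k)E_1\hat u\ne0$.\wbull

\begin{lemma}\label{claw}
If $4(a_1+1)-k>6(c_2-1)$, then $\Delta$ has a clique with at least $k-2(a_1+1)$ vertices.
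\end{lemma}
\proof Closed neighbourhoods in $\Delta$ have size $a_1+1$, and those of non-adjacent vertices share at most $c_2-1$ vertices.
So $\Delta$ has no coclique of size 4. Hence the vertices outside the closed neighbourhoods of two non-adjacent vertices form a clique.\wbull

By Leonard's theorem there is a real number $\beta=q+q^{-1}$ such that $\theta_{i-1}-\beta\theta_i+\theta_{i+1}$ and
$\theta^*_{i-1}-\beta\theta^*_i+\theta^*_{i+1}$ do not depend on $i$. We say that $\Gamma$ has {\it type $1$} if $\beta\ne\pm2$
(so we include type 1A). If $\theta_i^*$ is an affine function of $q^{i}$, of $q^{-i}$, or of $i$, and $q\neq -1$, then $\Gamma$ has classical parameters
\cite[Theorem 4.2]{Terw95}. Therefore a graph of type 1 without classical parameters satisfies
\begin{equation}\label{type1}
\theta_i^*=\alpha_0+\alpha_1(q^{-i}+\sigma q^i),\qquad
c_i=\frac{F(q^i)}{(1-\sigma q^{2i-1})(1-\sigma q^{2i})}\quad(1\leq i\leq D-1),
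\end{equation}
where the first formula holds for all $i$, $\alpha_1\sigma\neq0$, and $F$ is a polynomial of degree at most 4 with $F(1)=0$;
see \cite[Theorem III.5.1]{BI}, where $\sigma=s^*q$.

The graph $\Gamma$ has {\it type $2$} if there are complex numbers $x,y,t,t^*$ and $h,h^*\neq0$ with $t+t^*=x+y+D+1$ such that
\[
\theta_i=k+hi(i-t^*),\qquad \theta_i^*=m+h^*i(i-t)\qquad(0\leq i\leq D),
\]
and, with $G(s):=h(s-x)(s-y)$ and $1\leq i\leq D-1$,
\begin{equation}\label{type2}
\begin{aligned}
b_i&=\frac{(t-i)(D-i)G(i)}{(t-2i)(t-2i-1)}, & k&=\frac{D\,G(0)}{t-1},\\
c_i&=-\frac{i(t-D-i)G(t-i)}{(t-2i)(t-2i+1)},\qquad & c_D&=-\frac{D\,G(t-D)}{t-2D+1}.
\end{aligned}
\end{equation}
Here $t,t^*\notin\{1,\ldots,2D-1\}$ and $B=(t-1)/(t-3)$. Since $k-\theta_1=h(t^*-1)$,
\begin{equation}\label{Gform}
G(s)=hs^2-\big(h(t-D)+k-\theta_1\big)s+k(t-1)/D.
\end{equation}
Put $X=\frac{x-1}{x+1-t}$, $Y=\frac{y-1}{y+1-t}$, $Z=\frac{D-1}{D+1-t}$. Then (\ref{type2}) and $c_1=1$ give
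$b_1=(t-1)BXYZ$. We need two results from \cite{GK}. The first states that the Terwilliger polynomial is non-negative.

\begin{theo}\label{TP}{\rm (\cite[Theorem 4.1, Lemmas 5.7 and 5.8]{GK})}
If $\Gamma$ has type $2$ and $t>3$, then $BXY=b_1/(\theta_D+1)$, and every shifted eigenvalue $\nu$ satisfies
\[
(5-t)(\nu+B)(\nu+BXY)(\nu+BXZ)(\nu+BYZ)\geq0.
\]
\end{theo}

\begin{theo}\label{GKmain}{\rm (\cite[Theorem 5.5]{GK})}
Let $\Gamma$ have type $2$ with $\{x,y,D\}=\{\frac{t-1}{2},\frac t2,t-1+\frac{2}{c_2-2}\}$.
If $t\in\{2D,2D+1\}$, then $\Gamma$ is the antipodal quotient of $J(2t,t)$ or of $\frac12H(2t,2)$.
If $t=D+1-\frac{2}{c_2-2}$, then $\Gamma$ is $\frac12H(2D+1,2)$.
\end{theo}

\section{The eigenvalues belonging to $E_D$}\label{SectLast}

In this section $\Gamma$ has type 2 or satisfies (\ref{type1}). In the first case put $[s]=s$. In the second case fix a value of $\log q$,
choose $t\in{\mathbb C}$ with $q^{-t}=\sigma$, and put $[s]=(q^{s/2}-q^{-s/2})/(q^{1/2}-q^{-1/2})$.
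In both cases $\theta_i^*-\theta_l^*$ is a constant multiple of $[l-i][t-i-l]$.

Let $P_i$ be the eigenvalue of $A_i$ belonging to $E_D$. Kurihara and Nozaki \cite{KN} proved that
\begin{equation}\label{KN}
P_i=-\prod_{l\neq0,i}\frac{\theta_0^*-\theta_l^*}{\theta_i^*-\theta_l^*}\quad(1\leq i\leq D),\qquad
\theta_D^*=-\prod_{l=2}^D\frac{\theta_0-\theta_l}{\theta_1-\theta_l}.
\end{equation}

\begin{lemma}\label{W}
For $0\leq i\leq D-1$, the number
\[
W_i:=(-1)^i\prod_{l=1}^i\frac{[D-l][t-l]}{[l][t-D-l]}\neq 0
\]
is an eigenvalue of $A_0+\ldots+A_i$. Moreover,
\begin{equation}\label{W2}
\theta_D=W_1-1=-\frac{[D][t-2]}{[t-D-1]},\qquad
W_2=\frac{[D-1][D-2]}{[2]}\cdot\frac{\theta_D(\theta_D+1)}{\theta_D+[D]^2}.
\end{equation}
\end{lemma}
\proof For $1\leq i\leq D-1$, cancellation in (\ref{KN}) gives $P_i=W_i\,[D][t-2i]/([D-i][t-i])$.
This equals $W_i-W_{i-1}$, because $[D][t-2i]=[D-i][t-i]+[i][t-D-i]$. So $W_i=P_0+\ldots+P_i$, and $\theta_D=P_1$.
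Finally $\theta_D+[D]^2=[D][D-1][t-D-2]/[t-D-1]$, which gives the formula for $W_2$.\wbull

\begin{lemma}\label{mult}
The following holds:
\[
\frac{m}{k}\,c_D=\frac{[t-1]}{[t-2D+1]}\cdot\frac{[D][D-1]}{[2]}\cdot\frac{\theta_0-\theta_2}{\theta_1-\theta_D}.
\]
\end{lemma}
\proof By (\ref{rec}), $c_D(\theta_{D-1}^*-\theta_D^*)=(\theta_1-k)\theta_D^*$ and $k(\theta_0^*-\theta_1^*)=(k-\theta_1)m$.
Hence $mc_D/k=-\theta_D^*[t-1]/[t-2D+1]$. Now use (\ref{KN}) and
$(\theta_0-\theta_l)/(\theta_1-\theta_{l-1})=[l]/[l-2]$ for $l\geq3$.\wbull

\section{The parameters of a graph of type 2}\label{SectPar}

In this section and the next one $\Gamma$ has type 2. We put
\[
\rho=t-D-1,\qquad j=\frac{D(D-1)}{\rho},\qquad \bar c=\frac{D(t-1)(t-2)}{(t-2D+1)\rho}.
\]
Then $G(t-1)=-(t-1)(t-2)/\rho$, and (\ref{W2}) reads
\begin{equation}\label{Wj}
\theta_D=-D-j,\qquad W_2={D-1\choose2}\frac{(D+j-1)(D+j)}{D(D-1)-j}.
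\end{equation}
By the Chu--Vandermonde identity,
\begin{equation}\label{S}
S:=\sum_{i=0}^{D-1}W_i=\frac{D(D+1)\cdots(2D-2)}{(D+1-t)(D+2-t)\cdots(2D-1-t)}.
\end{equation}

\begin{lemma}\label{cases}
The numbers $\theta_i$, $W_i$, $j$, $2h$ are integers, $t$ is rational, and one of the following holds:
\begin{itemize}
\item[(A)] $2D-1<t\leq3D-1$ and $\theta_0>\theta_1>\ldots>\theta_D$;
\item[(B)] $t,t^*\in(D,D+1)$, $h>0$, and $\theta_0>\theta_D>\theta_1>\theta_{D-1}>\theta_2>\ldots$.
\end{itemize}
\end{lemma}
\proof The numbers $h,h^*,t,t^*$ are real. As $\theta_0$ and $\theta_0^*$ are the largest terms of their sequences, $t,t^*\notin[1,D]$.
If $\theta_1$ is the second largest eigenvalue, then $\theta_i^*$ is decreasing \cite[Corollary 4.1.2]{BCN}.
This is a property of tridiagonal matrices with positive off-diagonal entries and constant row sums, so the dual statement holds too.

Suppose that $D<t<2D-1$. Then $\theta_i^*$ is not monotone, so $\theta_1-\theta_i=h(i-1)(t^*-i-1)<0$ for some $i\geq2$.
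Since $\theta_0-\theta_i=hi(t^*-i)>0$, we get $i<t^*<i+1$, and hence $D<t^*<D+1$. Dually, $D<t^*<2D-1$ implies $D<t<D+1$.
Thus either (B) holds, or $t,t^*\notin[1,2D-1]$ and the ordering is the natural one.

An automorphism of ${\mathbb C}$ maps an ordering of type 2 to an ordering of type 2. If it moves an eigenvalue, it must interchange
the two orderings just described. Comparing the positions $1$ and $D$, we see that it then maps the second largest eigenvalue both to the
third largest and to the smallest one. This is impossible, as $D\geq3$.
So the $\theta_i$ are integers, and hence so are the $W_i$, $j$, and $2h=\theta_0-2\theta_1+\theta_2$.
Finally, $t<1$ or $t>3D-1$ would give $0<|S|<1$.\wbull

\begin{lemma}\label{cbar}
We have
\begin{equation}\label{mformula}
\frac mk=1+\frac{(\theta_1+1)(\bar c-c_D)}{c_D(\theta_1-\theta_D)}.
\end{equation}
Moreover, $c_D\leq\bar c$ in case (A), and $c_D\geq\bar c$ in case (B).
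\end{lemma}
\proof By Lemma \ref{mult} and $\theta_D+1=-(D-1)(t-1)/\rho$, equation (\ref{mformula}) is equivalent to
\[
{D\choose 2}\rho\,(\theta_0-\theta_2)=(D-1)(t-2D+1)c_D+D(t-2)(\theta_1+1).
\]
We have $\theta_0-\theta_2=2(k-\theta_1-h)$ and $D(D-1)h=\theta_D-k+D(k-\theta_1)$. By (\ref{Gform}),
$(t-2D+1)c_D=D(t-D)(k-\theta_1)-k(t-1)$. So both sides equal $D(D-2)\rho(k-\theta_1)+\rho k+D(t-2)$.

In both cases $t>3$, so $\theta_1+1>0$. In case (A), $B$ is a rational number in $(1,2)$, so $-B$ is not a shifted eigenvalue.
In case (B) the same is true by Theorem \ref{BCNfacts}(i), since $\theta_D>\theta_1$. Hence $m\geq k$ by Lemma \ref{mk}, and (\ref{mformula}) gives the inequalities.\wbull

\begin{lemma}\label{tvalues}
In case (A), $t\in\{2D,2D+1\}$, or $(D,t)$ is one of $(3,\frac{11}2)$, $(3,\frac{26}5)$, $(4,11)$.
In case (B) with $D\leq4$, $(D,t)$ is one of $(3,\frac72)$, $(3,\frac{11}3)$, $(3,\frac{19}5)$, $(3,\frac{43}{11})$, $(4,\frac92)$.
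\end{lemma}
\proof Let $D=3$, so that $t=4+6/j$. In case (A), $2\leq j\leq5$. In case (B), $j<-6$, and $6-j$ divides $72$ by (\ref{Wj}).
So $j\in\{-12,-18,-30,-66\}$.

Let $D=4$ in case (B), and write $5-t=r/r'\in(0,1)$ in lowest terms. By (\ref{S}), $r(r+r')(r+2r')$ divides $120$.
So $r/r'$ is $1/2$ or $1/7$, and the latter gives $W_2=405/2$.

Now consider case (A) with $D\geq4$. Then $D/2\leq j\leq D+1$, and $j=D,D-1$ correspond to $t=2D,2D+1$.
If $j=D+1$, then by (\ref{Wj}) the number $D^2-2D-1$, which is coprime to $D(D-2)$, divides $(D-1)(2D+1)$. Hence it divides $3D+1$,
which is false for $D\geq4$. So let $j\leq D-2$. For $(D,j)=(5,3),(6,3),(6,4)$ the number $W_2$ is not an integer, and $(D,j)=(4,2)$ gives $t=11$.

It remains to exclude $D\geq7$, $j\leq D-2$. Put $a=t-2D$, so that $2<a\leq D-1$ and $\rho=a+D-1\geq2a$.
The numbers $g_i=-G(t-i)$ are the values of a quadratic polynomial in $i$, and
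\[
g_1=\frac{(t-1)(t-2)}{\rho},\quad g_2=\frac{c_2(t-3)(t-4)}{2(\rho-1)},\quad
g_{D-1}=\frac{c_{D-1}(a+2)(a+3)}{(D-1)(a+1)},\quad g_D=\frac{c_D(a+1)}{D}.
\]

We first bound $c_2$ from below. We have $g_1=\rho+2D-1+j$ and $g_2-g_1=h(t+D-3)-(k-\theta_1)$, so $2g_2\in\Z+t\Z$. Therefore
\[
\kappa:=\frac{c_2(D-1)(D-2)}{\rho-1}=2g_2-c_2(\rho+2D-4)\in\Z+t\Z.
\]
The denominator of $\kappa$ divides both the numerator and the denominator of $\rho-1$, so $\kappa\in\Z$. Hence
$c_2\,a(a-1)/(\rho(\rho-1))=c_2-c_2j+\kappa$ is a positive integer, and
\begin{equation}\label{lower}
c_2\geq\frac{\rho(\rho-1)}{a(a-1)}>4.
\end{equation}

Next, $c_{D-1}\leq c_D$ gives $g_{D-1}\leq Rg_D$, where $R=\frac{D(a+2)(a+3)}{(D-1)(a+1)^2}>1$, and $c_D\leq\bar c$ gives $g_D\leq g_1$. Thus
$g_2=g_{D-1}+\frac{D-3}{D-1}(g_1-g_D)\leq Rg_1$. As $D\geq 7$ and $t>16$, this yields
\begin{equation}\label{upper}
c_2\leq\frac{2D(t-1)(t-2)}{(D-1)(t-3)(t-4)}\cdot\frac{(a+2)(a+3)}{(a+1)^2}\cdot\frac{\rho-1}{\rho}
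<\frac{16}{5}\cdot\frac{(a+2)(a+3)}{(a+1)^2}\cdot\frac{\rho-1}{\rho}.
\end{equation}
If $a\geq5$, then $c_2<5$, contrary to (\ref{lower}). If $a<5$, then (\ref{lower}) and (\ref{upper}) give $\rho^2<\frac{16}5a(a+2)$,
whereas $\rho^2/(a(a+2))\geq(a+6)^2/(a(a+2))>121/35$. The lemma is proved.\wbull

\begin{lemma}\label{three}
If $a_3\neq0$, or if the numerator of $t$ is not divisible by $3$, then $3$ divides $c_3$.
\end{lemma}
\proof Let $d(u,v)=3$. The balanced set condition \cite[Theorem 3.3]{Terw95} states that
\[
\sum_{w\in\Gamma(u)\cap\Gamma_2(v)}E_1\hat w-\sum_{w\in\Gamma_2(u)\cap\Gamma(v)}E_1\hat w
=c_3\frac{\theta_1^*-\theta_2^*}{\theta_0^*-\theta_3^*}(E_1\hat u-E_1\hat v)=\frac{c_3}{3}(E_1\hat u-E_1\hat v).
\]
Take the inner product with $\hat z$, where $z\in\Gamma(u)$, and multiply by $|V|/h^*$. The left-hand side lies in $\Z+t\Z$.
The right-hand side is $c_3(t-3)/3$ if $d(z,v)=2$, and $2c_3(t-4)/3$ if $d(z,v)=3$. The lemma follows.\wbull

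\begin{lemma}\label{sign}
In case (A), $G(\frac{t-1}2)\leq0$ if $t\leq2D$, and $G(\frac t2)\leq0$ if $t=2D+1$.
\end{lemma}
\proof By (\ref{type2}), $G(1)$ and $G(D-1)$ are positive, while $G(t-D)$ and $G(t-1)$ are negative. So $G$ has exactly one root, say $x$, in $(1,t-1)$.
It satisfies $D-1<x<t-D$, and $G\leq0$ on $[x,t-1]$. Thus $X,Z<0<Y$ and $XZ<1$. By Theorem \ref{TP}, no shifted eigenvalue lies strictly between
$-BXZ$ and $\min\{-BXY,-BYZ\}$. This minimum is $-BXY$ if $x\leq D$, and $-BYZ$ otherwise.

We have $((t-1)Y-1)((t-1)Z-1)=k(t-2)(x+1-t)/x$ and $b_1=(t-1)BXYZ$. Using these and (\ref{moments}), we find
\begin{equation}\label{Lsum}
\sum(\nu+BXY)(\nu+BXZ)=b_1\Big(k+\frac{kX}{t-3}-\frac{X\big((t-1)Y-1\big)\big((t-1)Z-1\big)}{t-3}\Big)=\frac{kb_1(1+BX)}{x}.
\end{equation}
The same identity holds with $(x,X)$ and $(D,Z)$ interchanged.

If $t\leq2D$, then $x<D$, and all terms on the left of (\ref{Lsum}) are non-negative. So $1+BX\geq0$, that is, $x\leq(t-1)/2$.

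Let $t=2D+1$, so that $BZ=-1$, and suppose that $x>t/2$. Then $-2<-B<X<-1$. The interchanged identity reads $\sum(\nu-X)(\nu-Y)=0$, and its terms are
non-negative. So every $\nu$ is $X$ or $Y$. As $Y\neq1$, we have $a_1>0$. Hence some $\nu$ is non-positive, and $X$ occurs.
Thus $X$ is irrational, $Y$ is its conjugate, and both have multiplicity $(k-1)/2$. Now (\ref{moments}) gives $X+Y=1$ and $b_1=-2XY$.
This contradicts $b_1=-(t-1)XY$.\wbull

\section{The classification of the graphs of type 2}\label{SectType2}

The graphs in the next theorem all have type 2. Their characterization by intersection arrays is due to Neumaier \cite{Neu85},
Bussemaker and Neumaier, Metsch, and, in the last open cases, Gavrilyuk and Koolen; see \cite[Section 5]{GK} for the history.
Terwilliger \cite{Terw86} showed that no other array occurs if $D\geq14$. We show this for every $D$.

\begin{theo}\label{Main2}
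A $Q$-polynomial distance-regular graph of type $2$ with diameter $D\geq3$ is one of the following:
\begin{itemize}
\item[(i)] the antipodal quotient of $J(4D,2D)$ or of $J(4D+2,2D+1)$;
\item[(ii)] the antipodal quotient of $\frac12H(4D,2)$ or of $\frac12H(4D+2,2)$;
\item[(iii)] the halved cube $\frac12H(2D+1,2)$.
\end{itemize}
\end{theo}

We go through the cases left by Lemma \ref{tvalues}, writing $c=c_2$.

\begin{lemma}\label{folded}
If $t\in\{2D,2D+1\}$, then $\Gamma$ is as in (i) or (ii).
\end{lemma}
\proof Put $x_0=t-D-\frac12$. Since $G(t-1)=2-4D$, there is a number $\lambda$ with
\[
G(s)=(s-t+1)\big(h(s-x_0)+\lambda\big)-4(s-x_0).
\]
Lemma \ref{sign} gives $\lambda\geq0$. Define
\[
C(s)=s+s(s-1)\Big(\frac h4+\frac{\lambda}{2(2D+1-2s)}\Big).
\]
By (\ref{type2}), $b_i=C(t-i)$ and $c_i=C(i)$ for $i<D$. Also $c_D=C(D)$ if $t$ is odd, and $c_D=2C(D)$ if $t$ is even.
The inequality $c_D\leq\bar c$ becomes $h+2\lambda\leq8$.
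If $\lambda=0$, then $c-2=h/2$ and $\{x,y\}=\{x_0,t-1+4/h\}$, so Theorem \ref{GKmain} applies. Suppose that $\lambda>0$.

Let $D\geq4$. Then $d:=c_3-3c+3=\frac{6\lambda}{(2D-3)(2D-5)}$ is a positive integer, and $h=2c-4-d(2D-5)/3$. Hence
\[
2c+d(2D-4)(2D-5)/3\leq12.
\]
If $D\geq5$, this forces $D=5$, $c=d=1$ and $h=-11/3$, contrary to $2h\in\Z$. If $D=4$, it forces $d\leq2$.
But $3$ divides $d$ by Lemma \ref{three}, because either $t=8$, or $t=9$ and $a_3=9h\neq0$.

Let $D=3$. For $t=6$ put $d=4\lambda/3=4c-8-2h$. For $t=7$ put $d=2\lambda/3=2c-4-h=(c_3-3c+3)/3$. In both cases $d$ is a positive integer, and the intersection array is
\begin{align*}
t=6:&\quad\{15c-24-6d,\ 10c-15-5d,\ 6c-8-6d;\ 1,\ c,\ 6c-6+3d\},\\
t=7:&\quad\{21c-35-15d,\ 15c-24-12d,\ 10c-15-10d;\ 1,\ c,\ 3c-3+3d\}.
\end{align*}
Now $b_2>0$ gives $c\geq d+2$, while $c_3\leq\bar c$ gives $2c+d\leq12$ and $c+d\leq6$, respectively.
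Nine arrays remain. Eight of them fail because $m$, computed from (\ref{mformula}), is not an integer, or because $\Delta$ would have an odd degree sum $ka_1$:
\[
\begin{array}{ll|ll}
\multicolumn{2}{c|}{t=6}&\multicolumn{2}{c}{t=7}\\ \hline
\{15,10,4;1,3,15\}&m=255/11&\{13,9,5;1,3,9\}&ka_1\text{ odd}\\
\{30,20,10;1,4,21\}&m=4650/119&\{34,24,15;1,4,12\}&m=204/5\\
\{45,30,16;1,5,27\}&m=1125/23&\{55,39,25;1,5,15\}&ka_1\text{ odd}\\
\{24,15,4;1,4,24\}&m=195/7&\{19,12,5;1,4,15\}&\\
\{39,25,10;1,5,30\}&ka_1\text{ odd}&&
\end{array}
\]
The array $\{19,12,5;1,4,15\}$ is known to be impossible, cf. \cite{CJ}; here is a short argument. The graph $\Delta=\Gamma(u)$ has 19 vertices and valency 6.
Let distinct $v,w\in\Delta$ have $\mu$ common neighbours in $\Delta$. By \cite[Theorem 3.2]{GK}, $|\Gamma_2(u)\cap\Gamma_3(v)\cap\Gamma_3(w)|$ equals
$4\mu-2$ if $v\sim w$, and $4\mu-4$ otherwise. As $p^1_{33}=p^2_{33}=4$, we get $\mu\leq1$ and $\mu\leq2$, respectively.
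Since $6\cdot5=6\cdot1+12\cdot2$, equality always holds. So $\Delta$ is strongly regular with parameters $(19,6,1,2)$.
Its eigenvalues $(-1\pm\sqrt{17})/2$ would both have multiplicity 9, which contradicts that the trace is zero.\wbull

\begin{lemma}\label{D4}
The case $(D,t)=(4,11)$ does not occur. If $(D,t)=(4,\frac92)$, then $\Gamma$ is $\frac12H(9,2)$.
\end{lemma}
\proof If $t=11$, the values of $-G$ at $10,9,8,7$ are $15$, $28c/5$, $5c_3/2$, $c_4$. Their third difference vanishes, so
$168c+10c_4=75c_3+150$. Hence $5$ divides $c$, and $c_3\leq c_4\leq\bar c=15$ gives $c=5$. Then $2c_4+138=15c_3$, so $c_4=6$ and $c_3=10$, a contradiction.

If $t=\frac92$, the values of $G$ at $\frac72,3,\frac52,2,\frac32$ are $35/2$, $5b_3/2$, $c/4$, $-b_2/20$, $c_3/10$. Hence
\[
b_2=150b_3-15c-350,\qquad c_3=15c-200b_3+525.
\]
Now $b_2>0$ gives $b_3\geq3$, and $b_2+c_3>0$ gives $b_3\leq3$. Then $b_2,c_3>0$ force $c=6$. So $G(s)=8(s-\frac74)(s-\frac94)$, and Theorem \ref{GKmain} applies.\wbull

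\begin{lemma}\label{D3}
If $D=3$ and $t\notin\{6,7\}$, then $\Gamma$ is $\frac12H(7,2)$.
\end{lemma}
\proof Here $t=4+6/j$ and $\theta_3=-3-j$. Put $\phi=(\theta_1+1)/(j+6)$ and $g=c/(6-j)$, so that $b_1=3(j+2)\phi$.
We substitute $6h=2k-3\theta_1+\theta_3$ into (\ref{Gform}) and solve the formula for $c_2$ in (\ref{type2}) for $k$. This gives
\begin{gather*}
k=(j+3)(3\phi-1)+9g,\qquad b_2=\frac{j+3}{6-j}\big((j+6)(\phi-g)+j+2\big),\\
c_3=\frac{3(36g-j^2\phi-3j-6)}{6-j},\qquad G\Big(\frac{t-1}{2}\Big)=\frac{(t-1)(j+6)}{24j}(3j\phi-18g+j+6).
\end{gather*}
As $\theta_1+1$ and $b_1$ are positive integers, we obtain the following table, in which $f$ is a positive integer.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c|c}
t&\theta_1+1&b_1&k&b_2&c_3&\bar c\\ \hline
\frac{11}2&5f&9f&\frac{21f+9c}2-7&\frac72(5f-5c+6)&27c-12f-27&63\\
\frac{26}5&11f&21f&24f+9c-8&8(11f-11c+7)&108c-75f-63&168\\
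\frac72&f&5f&9+\frac{9f+c}2&5-\frac{3f+c}6&3f+5+\frac{3f+c}3&15\\
\frac{11}3&f&4f&15+\frac{30f+3c}8&10-\frac{5(2f+c)}{16}&3f+6+\frac{3(2f+c)}{16}&30\\
\frac{19}5&2f&7f&27+\frac{27f+c}4&21-\frac{3f+c}2&6f+7+\frac{3f+c}{12}&63\\
\frac{43}{11}&5f&16f&63+\frac{126f+c}8&56-\frac{35(6f+c)}{48}&15f+8+\frac{6f+c}{48}&168
\end{array}
\]

If $t=\frac{11}2$, then $f=c+2e$ for an integer $e\geq0$, since $b_2$ is a positive integer. Lemma \ref{sign} gives $3c\geq12e+10$, and $c_3\leq63$ gives $5c\leq8e+30$.
So $e=0$ and $c\in\{4,5,6\}$. For $c=4,5$ we find $m=53\cdot243/143$ and $m=68\cdot621/496$, which are not integers. For $c=6$ the array is $\{83,54,21;1,6,63\}$.
By Lemma \ref{claw}, $\Delta$ has a clique of size $25>83/7$, contrary to Theorem \ref{BCNfacts}(ii).

If $t=\frac{26}5$, then $b_2>0$ gives $f\geq c$, and Lemma \ref{sign} gives $18c\geq15f+11$. In particular $c\geq4$, and
$4(a_1+1)-k=27c-12f-24>6(c-1)$. By Lemma \ref{claw}, $\Delta$ has a clique of size $18f-9c+8>k/8$, again contrary to Theorem \ref{BCNfacts}(ii).

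In the other four rows $c_3\geq\bar c$. If $t=\frac72$, then $3f+c=6l$ with $1\leq l\leq4$, and Lemma \ref{three} gives $l=2$.
Then $c=12-3f>0$ and $c_3=3f+9\geq15$. For $f=3$ we find $m=180/7$. For $f=2$ we get $G(s)=8(s-\frac54)(s-\frac74)$, and Theorem \ref{GKmain} applies.

If $t=\frac{11}3$, then $2f+c=16$ and $c_3=3f+9\geq30$. So $f=7$, and the array is $\{42,28,5;1,2,30\}$.
By Lemma \ref{claw}, the 13-regular graph $\Delta$ has a clique of size 14, which is a connected component. Hence $14$ is a shifted eigenvalue.
But $\{x,y\}=\{\frac{14}9,\frac{16}9\}$, so Theorem \ref{TP} reads $(\nu+4)(\nu+\frac74)(\nu-12)(\nu-21)\geq0$, a contradiction.

If $t=\frac{19}5$, then $3f+c=12l$ with $1\leq l\leq3$, and Lemma \ref{three} gives $l=2$. So $f\leq7$ and $c_3\leq51<\bar c$.
If $t=\frac{43}{11}$, then $6f+c=48$, so $f\leq7$ and $c_3\leq114<\bar c$. The lemma is proved.\wbull

\begin{lemma}\label{halved}
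In case (B) with $D\geq5$, $\Gamma$ is $\frac12H(2D+1,2)$.
\end{lemma}
\proof Here $t>5$, and $0<BXY=b_1/(\theta_D+1)<B<2$. We claim that $(\nu+BXZ)(\nu+BYZ)>0$ for all real $\nu\leq1$. This is clear if $x,y$ are not real.
Otherwise note that $h$, $G(2)$ and $G(t-1)$ are positive, and that $2<(x+y)/2<t-1$. So $x,y\in(2,t-1)$, and $-X,-Y>1/(t-3)$. As $Z>D-1>t-3$, the claim follows.

The smallest shifted eigenvalue $\nu$ is at most 1 by (\ref{moments}). So $\nu\leq-BXY$ by Theorem \ref{TP}, and equality holds by Theorem \ref{BCNfacts}(i).
Thus the rational number $BXY$ is an integer, and equals 1. Hence $\theta_D=b_1-1$. Also $\Delta$ has the eigenvalue $-2$, so $c_2\geq2$, and Theorem \ref{BCNfacts}(iii) applies.

The ratio of the first to the third gap in the spectrum of $\Gamma$ is $(\theta_0-\theta_D)/(\theta_1-\theta_{D-1})=D/(D-2)$.
This ratio is $1$ for the Hamming and Doob graphs, $n/(n-4)$ for $J(n,D)$, and $(n-1)/(n-5)$ for $\frac12H(n,2)$.
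So $\Gamma$ is $J(2D,D)$ or $\frac12H(2D+1,2)$. In the first case $\theta_D=D(D-2)$, and (\ref{W2}) gives $t=D$, which is impossible.\wbull

Theorem \ref{Main2} follows from Lemma \ref{tvalues} and Lemmas \ref{folded}--\ref{halved}.

\section{Graphs of type 1 with large diameter}\label{SectType1}

Caughman \cite{Cau} proved that a bipartite graph of type 1 with $k\geq3$ and $D\geq12$ has classical parameters, and Miklavi\v{c} \cite{Mik} extended this to $D\geq9$.
The almost bipartite case was settled by Lang and Terwilliger \cite{LT}. For large $D$ no such assumption is needed.

\begin{theo}\label{Main1}
There is an absolute constant $D_0$ such that every $Q$-polynomial distance-regular graph of type $1$ with valency at least $3$ and diameter at least $D_0$ has classical parameters.
\end{theo}

For the rest of the proof we suppose that $\Gamma$ satisfies (\ref{type1}), that $k\geq3$, and that $D$ is sufficiently large. All constants implied by $O(\cdot)$ are absolute.
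Bannai and Ito proved that the eigenvalues of a $Q$-polynomial distance-regular graph with $k\geq 3$ and $D\geq34$ are integers (\cite[Section III.7]{BI}, see also \cite[Section 5]{DKT}).
So the $W_i$ are non-zero integers, and $\beta$ and $B$ are rational. By Lemma \ref{W},
\begin{equation}\label{qforms}
\theta_D=-\frac{q^D-1}{q-1}\cdot\frac{1-\sigma q^2}{1-\sigma q^{D+1}},\qquad
W_{D-1}=\pm\, q^{D\choose2}\prod_{l=1}^{D-1}\frac{1-\sigma q^l}{1-\sigma q^{D+l}}.
\end{equation}
These expressions do not change if $(q,\sigma)$ is replaced by $(q^{-1},\sigma^{-1})$. We choose $|q|\geq1$.

Let $N$ be the denominator of $\beta$, and put $H=\log(N|q|)$. The dual eigenvalues are distinct, so $q^n\neq1$ for $1\leq n\leq D$, and $\sigma q^n\neq1$ for $1\leq n\leq 2D-1$.
As $q$ has degree at most 2, it is not a root of unity. Hence $N\geq2$ or $|\beta|\geq3$, and so $H\geq\log2$.

We write ${\rm ht}$ for the absolute logarithmic Weil height, so that ${\rm ht}(q)=H/2$. We use only its basic properties \cite[Section 1.5]{BG}:
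the height of a sum, product or quotient of $z$ and $z'$ is at most ${\rm ht}(z)+{\rm ht}(z')+\log2$, and $|\log|z||\leq2\,{\rm ht}(z)$ for $0\neq z\in{\mathbb Q}(q)$.

\begin{lemma}\label{height}
We have $\log|\theta_D|=O(DH)$. Moreover, $\log|1-q^n|=O(nH)$ and $\log|1-\sigma q^n|=O(DH)$ for $1\leq n\leq2D-1$.
\end{lemma}
\proof The numbers $U=[D]^2$ and $U'=[D-1][D-2]/[2]$ are polynomials in $\beta$ with integer coefficients and of degree less than $D$. Their absolute values are at most $e^{O(DH)}$. By (\ref{W2}),
\[
\frac{U'U(U-1)}{\theta_D+U}=W_2-U'(\theta_D+1-U)\in N^{-2D}\Z.
\]
This number is non-zero, since $U-1=[D-1][D+1]$. So the non-zero integer $\theta_D$ satisfies $\log|\theta_D|=O(DH)$.
With $\gamma=(q^D-1)/(q-1)$, (\ref{qforms}) gives $\sigma=(\theta_D+\gamma)/(\theta_Dq^{D+1}+\gamma q^2)$. (The denominator is non-zero, as otherwise the numerator vanishes too and $q^{D-1}=1$.)
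Hence $\sigma\in{\mathbb Q}(q)$ and ${\rm ht}(\sigma)=O(DH)$, and the other two estimates follow.\wbull

\begin{lemma}\label{small}
We have $H\leq3\log|q|$ and $|\sigma|<|q|^{-D/2}$. In particular, $|q|\geq2^{1/3}$ and $N\leq|q|^2$.
\end{lemma}
\proof Let $\ell$ be a prime divisor of $N$, and let $r$ be the largest power of $\ell$ dividing $N$. Extend the $\ell$-adic absolute value to ${\mathbb Q}(q)$. Then $|q|_\ell=r^{\pm1}$.
By the symmetry of (\ref{qforms}) we may assume in this paragraph that $|q|_\ell=r$.
If $|\sigma|_\ell<r^{-2}$, then $|1-\sigma q^2|_\ell=1$ and $|1-\sigma q^{D+1}|_\ell<r^{D-1}$, so $|\theta_D|_\ell>1$, which is impossible. Thus $|\sigma|_\ell\geq r^{-2}$. For $l\geq1$ it follows that
$|1-\sigma q^{D+l}|_\ell=|\sigma|_\ell\, r^{D+l}$ and $|1-\sigma q^l|_\ell\leq|\sigma|_\ell\, r^{\max\{l,2\}}$.
So $|W_{D-1}|_\ell\leq r^{1-{D\choose2}}$. Therefore $N^{{D\choose2}-1}$ divides $W_{D-1}$.

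We now bound $|W_{D-1}|$ from above. Write $\log^+z=\max\{0,\log z\}$ and $\delta_l=\log^+(1/|1-\sigma q^{D+l}|)$ for $1\leq l\leq D-1$. Each $\delta_l$ is $O(DH)$.
If $l>l'$ and $\delta_l,\delta_{l'}>\sqrt DH$, then $|1-q^{l-l'}|\leq4e^{-\sqrt DH}$, so $\sqrt D=O(l-l')$ by Lemma \ref{height}.
Hence only $O(\sqrt D)$ of the $\delta_l$ exceed $\sqrt DH$, and $\sum\delta_l=O(D^{3/2}H)$. Since
\[
\log|1-\sigma q^l|\leq\log^+|\sigma q^l|+\log2,\qquad \log|1-\sigma q^{D+l}|\geq\log^+|\sigma q^{D+l}|-\delta_l-\log2,
\]
we obtain from (\ref{qforms}) that
\begin{equation}\label{product}
\Big({D\choose2}-1\Big)\log N\leq\log|W_{D-1}|\leq{D\choose2}\log|q|-\Sigma+O(D^{3/2}H),
\end{equation}
where $\Sigma=\sum_{l=1}^{D-1}\big(\log^+|\sigma q^{D+l}|-\log^+|\sigma q^l|\big)\geq0$.

It follows that $\log N\leq\log|q|+O(H/\sqrt D)$, and so $H\leq3\log|q|$. If $|\sigma|\geq|q|^{-D/2}$, then the $l$th term of $\Sigma$ is at least
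$\min\{D/2+l,D\}\log|q|\geq\frac12(D+l)\log|q|$. Then $\Sigma\geq\frac32{D\choose2}\log|q|$, and the right-hand side of (\ref{product}) is negative, a contradiction.\wbull

\begin{lemma}\label{cD}
We have $c_D\leq|q|^{O(D)}$.
\end{lemma}
\proof Since $B=q(1-\sigma q)/(1-\sigma q^3)$, Lemma \ref{small} gives $0<|B-q|\leq|q|^{-D/2+O(1)}$. Hence
$N(B^2-\beta B+1)=N(B-q)(B-q^{-1})$ is non-zero and has absolute value less than 1. So the rational number $B$ is not an integer, and $m\geq k$ by Lemma \ref{mk}.

Next, $|\theta_1+1|=b_1/|B|>k/(3|B|)$. If $|\theta_1+1|\leq2|\theta_D+1|$, then $c_D\leq k\leq6|B||\theta_D+1|\leq|q|^{O(D)}$ by Lemma \ref{height}.
Otherwise $|\theta_1-\theta_D|\geq k/(6|B|)$, while $|\theta_0-\theta_2|\leq2k$. Then Lemmas \ref{mult} and \ref{height} give
\[
c_D\leq12|B|\cdot\Big|\frac{[D][D-1]}{[2]}\Big|\cdot\Big|\frac{q^{D-1}(1-\sigma q)}{1-\sigma q^{2D-1}}\Big|\leq|q|^{O(D)}.
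\]
The lemma is proved.\wbull

The last step is a $q$-analogue of the finite difference argument in \cite{Terw86}.
\medskip

\noindent{\em Proof of Theorem \ref{Main1}:} Let $K$ be an absolute integer constant with $c_D\leq|q|^{KD}$, and put $n=2K+2$.
Multiplying the formula for $c_i$ in (\ref{type1}) by two geometric sums, we get
\[
c_i\,\big(1-\sigma^nq^{n(2i-1)}\big)\big(1-\sigma^nq^{2ni}\big)=F_n(q^i)\qquad(1\leq i\leq D-1),
\]
where $F_n$ is a polynomial of degree at most $4n$. As $c_i\leq c_D$ and $|\sigma|^n\leq|q|^{-(K+1)D}$, it follows that
\[
|c_i-F_n(q^i)|\leq|q|^{-D+O(1)}\qquad(1\leq i\leq8n+5).
\]
Let $T$ be the shift $i\mapsto i+1$ on sequences, and define
\[
L=(T-1)\prod_{l=1}^{4n}N^l\big(T^2-(q^l+q^{-l})T+1\big).
\]
This is a polynomial in $T$ of degree $8n+1$ with integer coefficients of size at most $|q|^{O(1)}$, and it annihilates the sequence $F_n(q^i)$.
So for $1\leq i\leq4$ the integer $(Lc)_i$ has absolute value at most $|q|^{-D+O(1)}<1$, and therefore vanishes.

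The roots $q^l$, $|l|\leq4n$, of $L$ are distinct. Hence $c_i=\Lambda(q^i)$ for $1\leq i\leq8n+5$, where $\Lambda(z)$ is a Laurent polynomial with exponents between $-4n$ and $4n$. The polynomial
\[
z^{4n}\Big(\Lambda(z)(1-\sigma q^{-1}z^2)(1-\sigma z^2)-F(z)\Big)
\]
has degree at most $8n+4$ and has $8n+5$ distinct roots, so it is zero. Since $\sigma\neq0$ and $\deg F\leq4$, comparison of the lowest and the highest terms shows that $\Lambda$ is constant.
Now $F(1)=0$ and $\sigma\notin\{1,q\}$ give $\Lambda=0$, which contradicts $c_1=1$.\wbull

The other types were classified earlier, see \cite[Section 5]{DKT}. The graphs of types 2A and 2C have classical parameters. For $D\geq4$, a graph of type 2B is a folded cube,
and a graph of type 3 is a cube, a folded cube or an Odd graph. Together with Theorems \ref{Main2} and \ref{Main1}, this gives the following.

\begin{coro}\label{MainCoro}
A $Q$-polynomial distance-regular graph with diameter at least $D_0$ has classical parameters, or is a polygon, an Odd graph, a folded cube, a folded Johnson graph or a folded halved cube.
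\end{coro}

\begin{remark}
All constants in the proof are effective, but the resulting $D_0$ would be far from optimal. Some bound on the diameter is necessary:
the bipartite double of the Higman--Sims graph has type $1$ and diameter $5$, and does not have classical parameters.
\end{remark}

\end{document}
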